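\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ct}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}

\title{A construction of $\Lambda$-coalescents via the pruning of real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Throw Poisson marks on a random real tree and merge the leaves above each mark. We prove that, up to a change of time, the $\beta(a,b)$-coalescent can be constructed in this way if and only if $a\neq 1$. Abraham and Delmas had obtained the parameters $a+b=2$, $3/2\le a<2$. We also decide the question for every $\Lambda$-coalescent without dust and for every $\Lambda$-coalescent with a finite rate of events. In the remaining case, regular variation is necessary and a power-law density is sufficient. Finally, we identify the time change conjectured by Abraham and Delmas for the Brownian and stable trees.
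\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite non-zero measure on $[0,1)$. The $\Lambda$-coalescent $(\Pi(t),t\ge0)$ of Pitman \cite{Pit} and Sagitov \cite{Sag} is a Markov process on the partitions of $\N^*=\{1,2,\ldots\}$, started from the singletons. When its restriction to a finite set has $n$ blocks, any $k\ge2$ of them merge at rate:
\[
\lambda_{n,k}=\int u^{k-2}(1-u)^{n-k}\,\Lambda(du).
\]
The $\beta(a,b)$-coalescent, $a,b>0$, corresponds to $\Lambda(du)=u^{a-1}(1-u)^{b-1}du$. The case $a=b=1$ is the Bolthausen--Sznitman coalescent, and $\Lambda=\delta_0$ gives Kingman's coalescent. We set $\nu(du)=u^{-2}\Lambda(du)$ on $(0,1)$.

By \cite{Pit}, either $\Pi(t)$ has a.s.\ finitely many blocks for all $t>0$ (it \emph{comes down from infinity}), or it has a.s.\ infinitely many blocks for all $t$ (it \emph{stays infinite}). It has \emph{dust}, that is a positive frequency of singletons, if and only if $\int u^{-1}\Lambda(du)<\infty$.

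Abraham and Delmas \cite{AD1} obtained the $\beta(3/2,1/2)$-coalescent by pruning uniform binary trees, and they realized its jump chains simultaneously for all $n$ on Aldous's continuum random tree (CRT). In \cite{AD2} they used stable trees to reach $\beta(1+\alpha,1-\alpha)$ for $1/2\le\alpha<1$. To our knowledge these are the only $\beta$-coalescents for which such a pruning construction has been published. A different operation, in which the removed subtree is merged with the labelled vertex below the cut, was used earlier by Goldschmidt and Martin \cite{GM} for the Bolthausen--Sznitman coalescent, and later by Pitters \cite{Pitters} in connection with $\beta(1/2,1/2)$. Our aim is to find how far the pruning construction extends.

\subsection{Pruning of real trees}

Let $\ct$ be a rooted real tree with length measure $\ell$. Let $(L_i,i\in\N^*)$ be \emph{lineages}, that is segments or half-lines of $\ct$ starting at the root, such that $\ell(L_i\cap L_j)<\infty$ for $i\ne j$. All these data may be random. Given them, throw marks $(\theta,x)$ on $\bigcup_iL_i$ according to a Poisson point measure with intensity $d\theta\,\ell(dx)$, as in \cite{AP} (see \cite{LVW} for a general theory). The \emph{pruning process} $(\Pi^\ct(\theta),\theta\ge0)$ is defined by putting $i\ne j$ in the same block of $\Pi^\ct(\theta)$ when $L_i\cap L_j$ carries a mark with time at most $\theta$.

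On $\{1,\ldots,n\}$, this is the following procedure. In the tree spanned by $L_1,\ldots,L_n$, pick an inner edge with probability proportional to its length, merge the leaves above it into one leaf, and repeat. The pruning at nodes of \cite{AD2} is included, since a node may be replaced by an edge whose length is its pruning rate.

We call the $\Lambda$-coalescent \emph{prunable} if there are such a random tree and a random increasing homeomorphism $A$ of $[0,\infty)$ such that $(\Pi^\ct(A_t),t\ge0)$ is a $\Lambda$-coalescent. Our main result is the following.

\begin{theo}\label{thm:main}
Let $a,b>0$. The $\beta(a,b)$-coalescent is prunable if and only if $a\neq1$.
\end{theo}

Thus pruning produces coalescents which come down from infinity, but not the Bolthausen--Sznitman coalescent.

\subsection{General coalescent measures}

Theorem \ref{thm:main} is a special case of the next result.

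\begin{theo}\label{thm:general}
Let $\Lambda$ be a finite non-zero measure on $[0,1)$.
\begin{itemize}
\item[(i)] If the $\Lambda$-coalescent comes down from infinity, it is prunable if and only if $\Lambda$ is not a multiple of $\delta_0$.
\item[(ii)] If it stays infinite and has no dust, it is not prunable.
\item[(iii)] Assume that it has dust and that $\nu$ is finite. Let $U,V$ be independent with law proportional to $\nu$. It is prunable if and only if:
\begin{equation}\label{eq:C}
\begin{aligned}
\mathrm{Law}\big(U+(1-U)V\big)&\ll \mathrm{Law}(U),\\
\mathrm{Law}\big((1-U)V,\,U\big)&\ll \mathrm{Law}\big(U,\,(1-U)V\big).
\end{aligned}
\end{equation}
\item[(iv)] Assume that it has dust and that $\nu$ is infinite. If it is prunable, then $\eps\mapsto\nu((\eps,1))$ is regularly varying at $0$. It is prunable as soon as:
\begin{equation}\label{eq:power}
\Lambda(du)=u^{\alpha}\varrho(u)\,du,
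\end{equation}
with $0<\alpha\le1$, $\varrho$ positive and continuous on $[0,1)$, and $\varrho(u)=\varrho(0)+O(u)$ as $u\to0$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite{Sch}, the $\beta(a,b)$-coalescent comes down from infinity if and only if $a<1$. It has dust if and only if $a>1$. Use (i) for $a<1$, (ii) for $a=1$, and (iv) with $\alpha=a-1$ for $1<a\le2$. For $a>2$, $\nu$ is finite and equivalent to the Lebesgue measure, so \eqref{eq:C} holds.
\end{proof}

\begin{rem}
The necessary and the sufficient conditions in (iv) do not match, and we leave the exact criterion in this case open. Smoothness of the density is not enough, since the necessary condition excludes $\nu(du)=u^{-3/2}(2+\sin\log u)\,du$. Unlike the trees of \cite{AD1}, ours are not binary, and their laws are given by convergent iterations rather than by closed formulas.
\end{rem}

\subsection{The time change for Aldous's CRT}

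For the Brownian and stable trees, it is proved in \cite{AD1,AD2} that the pruning process has the right jump chains, and the existence of a time change is stated as a conjecture. The next proposition proves both conjectures.

\begin{prop}\label{prop:time}
Assume that the $\Lambda$-coalescent has dust and that $\nu$ is infinite. Let $\Pi^\ct$ be a pruning process whose restriction to each $\{1,\ldots,n\}$ has the jump chain of the $\Lambda$-coalescent. Let $\sigma_\theta$ be the frequency of singletons in $\Pi^\ct(\theta)$. Then a.s.:
\[
C_\theta=\lim_{\eps\to0}\frac{\mathrm{Card}\,\{\theta'\le\theta;\ \sigma_{\theta'}<(1-\eps)\sigma_{\theta'-}\}}{\nu((\eps,1))}
\]
defines an increasing homeomorphism of $[0,\infty)$, and $(\Pi^\ct(C^{-1}_t),t\ge0)$ is a $\Lambda$-coalescent.
\end{prop}

Section \ref{sec:nec} contains the necessary conditions of Theorem \ref{thm:general} and the proof of Proposition \ref{prop:time}. The trees for (i) and (iii) are constructed in Section \ref{sec:isolated}. Case (iv) is harder, because the events are dense in time. In Section \ref{sec:mixture} we show that suitable Gibbs measures are mixtures of independent exponential clocks, up to a common time change. In Section \ref{sec:dust} we add invisible nodes to the genealogy of the coalescent so that this result applies.

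\section{Necessary conditions}\label{sec:nec}

\subsection{Weighted families}\label{sec:family}

Consider countably many subsets $B$ of $\N^*$, any two being nested or disjoint, with weights $w_B>0$. Assume that $h(i,j)=\sum_{B\ni i,j}w_B$ is finite for $i\neq j$. Take one half-line $L_i$ for each $i$, and glue $L_i$ and $L_j$ along their initial segments of length $h(i,j)$. This gives a real tree in which each $B$ with at least two elements is an edge of length $w_B$.

The times of the first marks on these edges, which we call \emph{clocks}, are independent exponential variables with parameters $w_B$. Two integers are in the same block at time $\theta$ when they belong to some $B$ whose clock is at most $\theta$. All our trees will be of this form.

\subsection{Coalescents with dust}\label{sec:events}

Assume that the coalescent has dust. We recall its Poisson construction, see \cite{Pit,GIM}. Let $(t_k,u_k)$ be the atoms of a Poisson measure with intensity $dt\,\nu(du)$. We call $k$ an \emph{event} and $u_k$ its \emph{fraction}. Set:
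\[
\sigma_t=\sigma_0\prod_{t_k\le t}(1-u_k),\qquad y_k=u_k\,\sigma_{t_k-},
\]
with $\sigma_0=1$ unless otherwise stated. Each block takes part in the event $l$ with probability $u_l$. Equivalently, given the atoms and independently:
\begin{itemize}
\item each integer chooses the event $l$ as its parent with probability $y_l/\sigma_0$;
\item each event $k$ chooses $l$ as its parent with probability $\ind_{\{t_l>t_k\}}\,y_l/\sigma_{t_k}$.
\end{itemize}
Two integers are in the same block of $\Pi(t)$ when they have a common ancestor $k$ with $t_k\le t$. The frequency of singletons is $\sigma_t/\sigma_0$. The ancestors of an integer occur at the finite rate $\int u\,\nu(du)$.

If $\nu$ is infinite, set $f(\eps)=\nu((\eps,1))$. The law of large numbers gives the next two facts for rational endpoints, and then for all endpoints by approximation. Almost surely:
\begin{itemize}
\item[(a)] For every bounded interval $I$, $\mathrm{Card}\,\{k;\ t_k\in I,\ u_k>\eps\}/f(\eps)$ tends to the length of $I$ as $\eps\to0$.
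\item[(b)] For every event $l$ and $t<t_l$, consider the events $k$ with $t_k\in(t,t_l)$ and $u_k>\eps$. The proportion of them which do not descend from $l$ has all its limit points in $[\sigma_{t_l}/\sigma_t,\ 1-y_l/\sigma_t]$.
\end{itemize}
For (b), notice that the parent of $k$ is later than $l$ with probability at least $\sigma_{t_l}/\sigma_t$, and is $l$ with probability at least $y_l/\sigma_t$.

\subsection{Proof of the necessary conditions in Theorem \ref{thm:general}}

For $x\in\ct$, set $B(x)=\{i;\ x\in L_i\}$.

\smallskip\noindent\emph{Case (i).} If $1$, $2$ and $3$ eventually merge, then $L_1\cap L_2\cap L_3$ has positive length. With positive probability it receives the first mark of the finite-length set $\bigcup_{i<j\le3}L_i\cap L_j$. This is a triple merger, which Kingman's coalescent does not have.

\smallskip\noindent\emph{Case (ii).} Once $L_1\cap L_2$ is marked, the block of $1$ can be enlarged only by a mark on $L_1\cap L_2$. Therefore:
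\begin{equation}\label{eq:finite}
\begin{gathered}
\text{after $1$ and $2$ have merged, the block of $1$ in $\Pi^\ct$ changes}\\
\text{finitely many times in each bounded time interval.}
\end{gathered}
\end{equation}
In case (ii), we have $\Lambda(\{0\})=0$ and $\int u\,\nu(du)=\infty$. In the Poisson construction, the block of $1$ thus takes part in events at a dense set of times. Each of them involves other blocks, since the coalescent stays infinite. This contradicts \eqref{eq:finite}.

\smallskip\noindent\emph{Case (iii).} Let $B_1$ and $B_2$ be the first two blocks created by the coalescent, and let $|B|$ denote the asymptotic frequency of $B$. We have $|B_1|=U$. Given $(U,V)$, with probability $V$ we have $B_1\subset B_2$ and $|B_2|=U+(1-U)V$. Otherwise the two blocks are disjoint and $|B_2|=(1-U)V$.

Assume that the coalescent is prunable. As $\Pi^\ct$ is constant near $0$, the set $\ct^\circ=\bigcup_{i\ne j}L_i\cap L_j$ has finite length. We have $B_i=B(X_i)$, where $X_1$ and $X_2$ are the positions of the two marks responsible. Given the tree, the law of $X_1$ is equivalent to $\ell$ on $\ct^\circ$. The law of $(X_1,X_2)$ is equivalent to $\ell\otimes\ell$ restricted to the pairs of $\ct^\circ$ with $B(x_2)\not\subseteq B(x_1)$.

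It follows that the law of $|B_2|$ is absolutely continuous with respect to that of $|B_1|$. It also follows that, on the event $B_1\cap B_2=\emptyset$, the pairs $(|B_1|,|B_2|)$ and $(|B_2|,|B_1|)$ have equivalent laws. This gives \eqref{eq:C}.

\smallskip\noindent\emph{Case (iv).} Assume that the coalescent is prunable, and use the time scale $\theta$. By (a), the marks satisfy a.s.\ the following property: in every bounded non-trivial interval, the number of events with fraction larger than $\eps$ is equivalent to a positive constant times $f(\eps)$. By the Mecke formula, a.s., for every mark and almost every $\theta_0$, this property still holds when the time of that mark is changed to $\theta_0$.

Fix an event, with time $\theta_1$ and fraction $1-\e^{-h}$. Let $B$ be the block it creates and $y=\sigma_{\theta_1-}-\sigma_{\theta_1}$. Move its mark to such a time $\theta_0<\theta_1$. The events of the new process in $(\theta_0,\theta_1)$ are the old ones whose block is not contained in $B$, and each removes the same amount of dust as before. On this interval the new frequency of singletons lies between $\sigma_{\theta_1}$ and $\sigma_{\theta_0}-y$, and the old one between $\sigma_{\theta_1-}$ and $\sigma_{\theta_0}$.

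Let $0<\eta<h$ and take $\theta_0$ close enough to $\theta_1$. Then the fractions of the surviving events are multiplied by factors in $[\e^{h-\eta},\e^{h+\eta}]$. By (b), among the old events with fraction larger than $\eps$, the proportion of survivors lies in $[\e^{-h-\eta},\e^{-h+\eta}]$ for small $\eps$. Counting the events in both processes, we find a constant $c\in(0,\infty)$ such that:
\[
\e^{-\eta}f(\eps\,\e^{-h+\eta})\le (c+o(1))f(\eps)\le \e^{\eta}f(\eps\,\e^{-h-\eta}).
\]
For $x>0$, let $D^+(x)$ and $D^-(x)$ be the upper and lower limits of $\log(f(\eps\e^{-x})/f(\eps))$ as $\eps\to0$. Both are non-negative and non-decreasing, $D^+$ is subadditive and $D^-$ is superadditive. With $h<1$ and $\eta=h^2$, we have shown that $D^+(h-h^2)$ is finite and at most $D^-(h+h^2)+2h^2$. Thus $D^+$ is finite, and for $x\geq h+h^2$:
\[
\frac{D^+(x)}{\lceil x/(h-h^2)\rceil}\le \frac{D^-(x)}{\lfloor x/(h+h^2)\rfloor}+2h^2 .
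\]
Since $\nu$ is infinite, $h$ can be taken arbitrarily small. Multiplying by $x/h$ and letting $h\to0$, we get $D^+(x)=D^-(x)<\infty$ for all $x$. So $f$ is regularly varying. \qed

\subsection{Proof of Proposition \ref{prop:time}}

The jump chain on $\{1,\ldots,n+1\}$ determines the one on $\{1,\ldots,n\}$. So we can couple $\Pi^\ct$ with a $\Lambda$-coalescent $\Pi$ having the same jump chains for all $n$. The times $\theta_{ij}$ and $t_{ij}$ at which $i$ and $j$ merge in the two processes are then in the same order, and the $t_{ij}$ are dense in $(0,\infty)$.

We claim that the $\theta_{ij}$ are also dense. They are unbounded by \eqref{eq:finite}, since the block of $1$ changes infinitely often after $t_{12}$. Suppose that none of them belongs to a given rational interval $(\theta,\theta')$. Then the union of the sets $L_i\cap L_j$, over the pairs not yet merged at time $\theta$, has a.s.\ finite length. The $\theta_{ij}$ larger than $\theta$ then form a discrete set, whereas their order is dense. This proves the claim.

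The order isomorphism $t_{ij}\mapsto\theta_{ij}$ therefore extends to a homeomorphism $A$ such that $\Pi(t)=\Pi^\ct(A_t)$. By (a), $A^{-1}=C$. \qed

\section{Coalescents with isolated events}\label{sec:isolated}

We prove the sufficiency in (i) and (iii). The \emph{history} of the coalescent is the sequence $x=(B_1,B_2,\ldots)$ of the blocks it creates. In case (i) we list them backward in time, starting from $B_1=\N^*$. In case (iii) we list them forward in time. Let $P$ be the law of $x$.

For a permutation $\pi$ of $\{1,\ldots,k\}$, let $\Phi_\pi(x)$ be the history obtained as follows. The sets $B_1,\ldots,B_k$ are merged in the order given by $\pi$, the other sets keep their places, and a set is discarded if a larger one has been merged before it.

\begin{lem}\label{lem:ac}
The image of $P$ by $\Phi_\pi$ is absolutely continuous with respect to $P$.
\end{lem}

\begin{proof}
In case (i), $\Phi_\pi$ only modifies the chain after it has reached some finite number $n$ of blocks. Given that $n$ is reached, the sequel of the chain is independent of its past, once the blocks are numbered by their least elements. It has finitely many possible values. All of them have positive probability, as $\Lambda((0,1))>0$. Summing over $n$ and over these values gives the result.

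In case (iii), reach the order $\pi$ by adjacent transpositions, each of which moves a set in front of a set with smaller index. The latter is contained in the former or disjoint from it. So each transposition either leaves the current history unchanged, or acts on two consecutive terms $B,B'$ of it in one of two ways: it deletes $B$ if $B\subset B'$, and it exchanges them if they are disjoint. It is enough to check that these two moves, at a fixed place, preserve absolute continuity with respect to $P$.

Condition on the partition before $B$ is created, and on the fractions $U,V$ of the two events. In the nested case, the blocks of this partition belong to $B'$ independently with probability $U+(1-U)V$. In the disjoint case, they belong independently to $B$ or $B'$ with probabilities $U$ and $(1-U)V$. Neither move changes the partition reached after $B'$. The Markov property and \eqref{eq:C} conclude the proof.
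\end{proof}

Let $g_\pi$ be a finite version of the density given by Lemma \ref{lem:ac}. For $k\ge2$, set:
\[
\eps_k(x)=\frac{2^{-k-1}}{k!\,\max_\pi\big(1+g_\pi(\Phi_\pi(x))\big)},
\]
where $\pi$ runs over the permutations of $\{1,\ldots,k\}$.

We give weights $w_k(x)$ to the sets $B_k$, starting from $w_1=1$. Say that the $k$-th clock is \emph{misplaced} if it is not smaller than all the clocks with lower index in case (i), or not larger than all of them in case (iii). By induction, choose $w_k(x)\ge2^k$ large enough in case (i), or $w_k(x)\le2^{-k}$ small enough in case (iii), so that this has probability at most $\eps_k(x)$. The sums $h(i,j)$ of Section \ref{sec:family} are finite. Indeed, in case (i) a pair belongs to finitely many $B_k$, and in case (iii) the weights are summable.

Let $K(x,\cdot)$ be the law of the history of the corresponding pruning process. A.s.\ finitely many clocks are misplaced. If the last one has index $k$, the history is $\Phi_\pi(x)$ for some permutation $\pi$ of $\{1,\ldots,k\}$. Hence $K(x,\cdot)=D(x)\delta_x+R(x,\cdot)$, with:
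\[
D(x)\ge\frac34\qquad\text{and}\qquad R(x,\cdot)\le\sum_{k\ge2}\eps_k(x)\sum_\pi\delta_{\Phi_\pi(x)}.
\]
The choice of $\eps_k$ gives $PR\le\sum_{k\ge2}2^{-k-1}P=P/4$.

For $g\in L^\infty(P)$, let $\mathcal Rg$ be the density of $(gP)R$ with respect to $P$. The operator $\mathcal R$ is positive with norm at most $1/4$. So $g\mapsto(1-\mathcal Rg)/D$ is a contraction of $\{0\le g\le4/3\}$. Its fixed point satisfies $(gP)K=P$. In particular $gP$ is a probability measure.

Sample $x$ according to $gP$ and prune the associated tree. The history obtained has law $P$. Given this history, sample the jump times of a $\Lambda$-coalescent. These times, as well as those of $\Pi^\ct$, decrease to $0$ in case (i) and increase to infinity in case (iii). Linear interpolation between them, with slope $1$ after the last event in case (i), gives the homeomorphism $A$. \qed

\section{Mixtures of exponential clocks}\label{sec:mixture}

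We consider laws of sequences $t=(t_v,v\in\N^*)$ in $(0,\infty)^{\N^*}$, with the product topology. Such a law is \emph{elementary} if, for some increasing homeomorphism $\Psi$ of $[0,\infty)$ and some $W_v\in(0,\infty)$, the variables $\Psi(t_v)$ are independent and exponential with parameters $W_v$.

Fix distinct integers $(v_k,k\ge0)$. For a non-negative sequence $r=(r_k)$ tending to infinity, set $\Omega_r=\{t;\ t_{v_k}\ge r_k\text{ for all }k\}$. Let $\Omega=\bigcup_r\Omega_r$ be the set on which $t_{v_k}\to\infty$. Fix also numbers $w_v>0$, and let $p_v$ be the exponential law with parameter $w_v$.

\begin{theo}\label{thm:mixture}
Let $P$ be a probability measure on $\Omega$, and let $(H_j,j\ge0)$ be measurable real functions on $\Omega$. Assume that:
\begin{itemize}
\item[(H1)] $H_j(t)$ depends only on $(t_v\vee j,\,v\in\N^*)$.
\item[(H2)] For every $r$, the restriction of $H_j$ to $\Omega_r$ is bounded, and is lower semi-continuous at $P$-almost every point of $\Omega_r$.
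\item[(H3)] For all $v,M\in\N^*$, the measure $\ind_{\{t_v\le M\}}\exp(-\sum_{j<M}H_j(t))\,P(dt)$ is the product of $\ind_{\{t_v\le M\}}\,p_v(dt_v)$ and of a finite measure on the other coordinates.
\end{itemize}
Then $P$ is a mixture of elementary laws.
\end{theo}

The idea is to write each $p_v$ as a mixture of very concentrated laws which share the same $\Psi$. The interaction can then be transferred to the mixing variables.

\subsection{Concentrated clocks}

Let $\kappa$ be a continuous piecewise linear function on $[0,\infty)$, with $\kappa(0)=0$ and slopes at least $1$. The formula:
\[
\varphi(\theta)=\int_0^\infty\big(1-\exp(-\theta\e^{-\kappa(x)})\big)\,dx
\]
defines an increasing homeomorphism of $[0,\infty)$. Let $\xi$ be a Poisson process on $(0,\infty)$ with rate $w$, and let $E$ be an independent standard exponential variable. Set:
\[
s=\min\xi,\qquad W=\sum_{x\in\xi}\e^{-\kappa(x)},\qquad t=\varphi(E/W).
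\]
Given $\xi$, $\varphi^{-1}(t)$ is exponential with parameter $W$. Since $\E[\e^{-\theta W}]=\e^{-w\varphi(\theta)}$, the variable $t$ is exponential with parameter $w$.

We now use a standard conditioning for Poisson weights, see for instance \cite{CT}. Set $z(x)=\varphi^{-1}(t)\e^{-\kappa(x)}$. By the Mecke formula, given $t$, the set $\xi$ is the union of a Poisson process with intensity $w\e^{-z(x)}dx$ and of an independent point $X$ with density proportional to $z(x)\e^{-z(x)}$. In particular, the conditional law of $s$ is weakly continuous in $t$.

\begin{lem}\label{lem:noise}
Let $0<c<c'$, $w>0$ and $\eps>0$. There exists $K$ such that, if the slopes of $\kappa$ are at least $K$ on $[c,\infty)$, then $\P(s\ge c'\,|\,t)\le\eps$ for all $t\le c$, and $\P(s\le c\,|\,t)\le\eps$ for all $t\ge c'$.
\end{lem}

\begin{proof}
Set $d=(c'-c)/3$ and take $K\ge1/d$. The function $z$ is decreasing and $t=\int_0^\infty(1-\e^{-z})$. Hence, for $x\ge c$:
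\[
x(1-\e^{-z(x)})\le t\le x+z(x)/K.
\]

If $t\le c$, we get $\e^{-z(c+d)}\ge d/(c+d)$. So $z\e^{-z}\ge z(c')d/(c+d)$ on $[c+d,c']$, whereas $\int_{c'}^\infty z\e^{-z}\le z(c')/K$. As $s\le X$, this gives $\P(s\ge c'|t)\le(c+d)/(2d^2K)$.

If $t\ge c'$, we get $z(c+2d)\ge Kd\ge1$. So $z\e^{-z}$ is non-decreasing on $(0,c+2d]$. With $\gamma=z(c)/z(c+d)\ge\e^{Kd}$, we deduce that $\P(X\le c|t)\le (c/d)\,\gamma\e^{1-\gamma}$. The Poisson part has a point in $(0,c]$ with probability at most $wc\,\e^{-Kd}$. All these bounds tend to $0$ as $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixture}}

We construct a function $f$ with $0\le f\le3/2$ and $\int f\,dP\ge\e^{-2}/4$, such that $fP$ is a multiple of a mixture of elementary laws. We then iterate.

\smallskip\noindent\emph{Step 1: local lower bounds for $H_j$.}
Choose positive $r_k\to\infty$ with $P(\Omega_{3r})\ge3/4$. For $j\ge-1$, set $\Omega^j=\{t;\ t_{v_k}\ge r_k\text{ for all }k>j\}$. These sets increase with $j$, and (H2) applies to them. For $j\ge0$, define the pseudo-distance:
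\[
d_j(t,t')=\sum_v2^{-v}\big|\e^{-(t_v\vee(j-1))}-\e^{-(t'_v\vee(j-1))}\big|.
\]
On $\Omega^j$, the function $H_j$ is lower semi-continuous for $d_j$ at almost every $t$. Indeed, if $d_j(t^n,t)\to0$, replace $t^n_v$ by $t_v$ whenever both are at most $j$. This does not change $H_j(t^n)$, by (H1), and the new sequence converges to $t$ in $\Omega^j$.

We can therefore choose $\eta_j>0$ and a set $\mathcal G\subset\Omega_{3r}$ with $P(\mathcal G)\ge1/2$ such that, for all $j$:
\begin{equation}\label{eq:good}
H_j(t')\ge H_j(t)-2^{-j}\quad\text{if }t\in\mathcal G,\ t'\in\Omega^j\text{ and }d_j(t,t')<2\eta_j.
\end{equation}
For $s\in\Omega_{2r}$, set:
\[
g_j(s)=\inf\big\{\e^{H_j(t')};\ t'\in\Omega^j,\ d_j(t',s)<\eta_j\big\},
\]
and set $g_j=0$ outside the closed set $\Omega_{2r}$. The function $g_j$ is bounded and upper semi-continuous. Define:
\[
Z_m(t,s)=\prod_{j\le m}g_j(s)\,\e^{-H_j(t)},\qquad Z=\liminf_{m\to\infty}Z_m.
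\]
Let $E_j$ be the set of pairs $(t,s)$ for which at least one of the following holds:
\[
d_j(t,s)\ge\eta_j;\qquad t_{v_j}<r_j\text{ and }s_{v_j}\ge2r_j;\qquad t_{v_j}\ge3r_j\text{ and }s_{v_j}<2r_j.
\]
Suppose that $s\in\Omega_{2r}$ and that $(t,s)\notin E_j$ for all $j>J$, where $J\ge-1$. Then $t\in\Omega^J$, so the factors of $Z_m$ with index $j>J$ are at most $1$. By (H2), the other factors are bounded. Hence $(Z_m,m\ge J)$ is non-increasing, and $\sup_mZ_m\le C_J$ for some constants $C_J\ge1$ with $C_{-1}=1$.

\smallskip\noindent\emph{Step 2: the function $f$.}
Given $t$, sample the $\xi_v$ independently from the conditional laws described above, with $w=w_v$ and a common $\kappa$. Let $q(ds|t)$ be the law of $s=(\min\xi_v,v\in\N^*)$.

The set $E_j$ is covered by finitely many events of the form $\{t_v\le c,\,s_v\ge c'\}$ or $\{s_v\le c,\,t_v\ge c'\}$, with $0<c<c'$ and $c\ge(j-1)\wedge r_j$. As $(j-1)\wedge r_j\to\infty$, Lemma \ref{lem:noise} provides a single $\kappa$ such that:
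\[
q(E_j|t)\le2^{-j-2}/C_j\qquad\text{for all $j\ge0$ and all $t$}.
\]
Set $f(t)=\int Z(t,s)\,q(ds|t)$, and define $f_m$ in the same way with $Z_m$. We have $\sup_mZ_m\le1+\sum_{j\ge0}C_j\ind_{E_j}$ a.s. Thus $f\le3/2$, and $f_m\to f$ by dominated convergence.

With probability at least $1/2$, no $E_j$ occurs. If in addition $t\in\mathcal G$, then $s\in\Omega_{2r}$ and \eqref{eq:good} gives $Z\ge\e^{-2}$. Hence $\int f\,dP\ge\e^{-2}/4$.

Since $Z\le Z_m$ unless some $E_j$ with $j>m$ occurs, we also have $f\le f_m+2^{-m-2}$. The kernel $q(\cdot|t)$ is weakly continuous in $t$. So, on any $\Omega_{r'}$, the function $f_m$ is upper semi-continuous at each point where $H_0,\ldots,H_m$ are lower semi-continuous. It follows that the restriction of $f$ to $\Omega_{r'}$ is upper semi-continuous at almost every point.

\smallskip\noindent\emph{Step 3: $fP$ is a mixture.}
Weight the joint law of $(t,\xi)$ by $Z(t,s)$. This gives a finite measure $Q$ whose first marginal is $fP$.

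Fix $v$ and $M$. By (H1), on $\{t_v\le M\}$, $Z$ is the product of $\exp(-\sum_{j<M}H_j(t))$ and of a function which does not depend on $t_v$. Let $p'_v(\cdot|\xi_v)$ be the law of $\varphi(E/W_v)$ given $\xi_v$. By (H3) and Bayes' formula, under $Q$, the conditional law of $t_v$ given $\xi$ and $(t_u,u\ne v)$ is proportional to $p'_v(\cdot|\xi_v)$ on $(0,M]$. As $M$ is arbitrary, it equals $p'_v(\cdot|\xi_v)$.

So, given $\xi$, each $t_v$ is independent of the other coordinates. The conditional law of $t$ is therefore $\bigotimes_vp'_v(\cdot|\xi_v)$, which is elementary with $\Psi=\varphi^{-1}$.

\smallskip\noindent\emph{Step 4: iteration.}
Write $P=(f/2)P+(1-f/2)P$. The first term is a multiple of a mixture of elementary laws, and has mass at least $\e^{-2}/8$. Once normalized, the second term satisfies (H1)--(H3) with $H_0$ replaced by $H_0+\log(1-f/2)$, thanks to Step 2. We apply the same decomposition to it, and so on. The mass of the remainder tends to $0$ geometrically, which proves the theorem. \qed

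\section{Coalescents with dust and dense events}\label{sec:dust}

We prove the sufficiency in (iv). Multiplying $\Lambda$ by a constant only changes the speed, so we assume \eqref{eq:power} with $\varrho(0)=1$. We set:
\[
\eta=1-\alpha/2,\qquad \rho=\alpha/8,\qquad J=\lceil4/\alpha\rceil,
\]
so that $J\rho<1$. We compare the coalescent with a branching tree whose clocks are independent. Read backward in time, the pruning of this tree is a grafting process, as for the L\'evy trees of \cite{ADH}. The change of time by a power of the total mass is of the kind used in \cite{B7}.

\subsection{A branching tree}

Let $n(dz,dw)$ be a measure on $(0,\delta]\times(0,\infty)$ with $\int z\,n(dz,dw)<1$. A \emph{node} has a mass $z$, a weight $w$ and a clock $T$, where $T^{1/\rho}$ is exponential with parameter $w$. Let $\mathbf n(dz,dw,dT)$ be the measure obtained from $n$ by adding this clock.

In the \emph{branching tree} issued from a node, the children of each node of mass $z$ form a Poisson measure with intensity $z\mathbf n$. Its total mass is finite. The \emph{cluster} of a node with clock $\theta$ consists of this node and of the descendants that can be reached from it through nodes with clocks larger than $\theta$ only. We call $\theta$ the time of the cluster, and the sum of the masses of its nodes the mass of the cluster.

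\begin{prop}\label{prop:chi}
There exist $\delta\in(0,1)$ and $n$, with a diffuse first marginal, with the following property. If the initial node is taken according to $\mathbf n$, then the time and the mass of its cluster have a density $\chi(\theta,y)$, which is continuous and positive on $[0,\infty)\times(0,\delta]$. Moreover, for every $M$, uniformly in $\theta\le M$ and $y\le\delta$:
\begin{equation}\label{eq:chi}
\chi(\theta,y)=y^{\alpha-2}(1+O(y))\qquad\text{and}\qquad\int_0^\infty x\,\chi(\theta,x)\,dx=O(1).
\end{equation}
\end{prop}

\begin{proof}
We first construct intensities, possibly signed, which give exactly $y^{\alpha-2}$. We then imitate them for small masses. Estimates involving a real $\theta$ are uniform in $\theta\in[0,M]$.

We use the following form of Laplace inversion, obtained by integrating along a Hankel contour. Let $F$ be holomorphic and $O(|\lambda|^{-p})$, with $p>0$, on a sector $\{|\lambda|>R,\ |\arg\lambda|<3\pi/4\}$. Then, for large $\mathrm{Re}\,\lambda$, $F$ is the Laplace transform of a continuous function on $(0,\infty)$ bounded by $Cz^{p-1}\e^{Cz}$. This function is $o(z^{p-1})$ at $0$ if $F=o(|\lambda|^{-p})$.

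\smallskip\noindent\emph{Step 1: a signed solution.}
Set $\Phi(q)=\Gamma(\alpha)\int_1^qx^{-\alpha}dx$ for $q\notin(-\infty,0]$, and consider the equation:
\[
\partial_\theta\psi_\theta(\lambda)=\Phi(\psi_\theta(\lambda)),\qquad\psi_0(\lambda)=\lambda-\lambda^\eta.
\]
For large $\lambda$ in the sector, $\Phi=O(|\lambda|^{1-\alpha}\log|\lambda|)$ on the disc of center $\lambda$ and radius $|\lambda|/2$. So the solution is defined and holomorphic for complex $\theta$ with $|\theta|\le|\lambda|^{\alpha/2}$. Uniformly on this range, as $|\lambda|\to\infty$:
\[
\psi_\theta(\lambda)\sim\lambda\qquad\text{and}\qquad\psi'_\theta(\lambda)=\psi_0'(\lambda)\,\frac{\Phi(\psi_\theta(\lambda))}{\Phi(\psi_0(\lambda))}\to1.
\]
For bounded $\theta$, we have more precisely $\lambda-\psi_\theta(\lambda)\sim\lambda^\eta$.

Let $m^*_\theta$ be the real function with Laplace transform:
\[
\partial_\theta\psi'_\theta(\lambda)=\Gamma(\alpha)\,\psi_\theta(\lambda)^{-\alpha}\,\psi'_\theta(\lambda)\sim\Gamma(\alpha)\lambda^{-\alpha}.
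\]
By Cauchy's estimates on the disc $|\theta|\le|\lambda|^{\alpha/2}$, the $j$-th Taylor coefficient in $\theta$ of this transform is $O(|\lambda|^{-\alpha-j\alpha/2})$. For $\theta\le M$, the remainder of order $J$ is $O(|\lambda|^{-\alpha-2})$. By inversion, there are continuous functions $\mu_j$ such that, as $z\to0$:
\begin{equation}\label{eq:mstar}
m^*_\theta(z)=\sum_{j<J}\theta^j\mu_j(z)+O(z),\quad \mu_0(z)\sim z^{\alpha-1},\quad\mu_j(z)=O(z^{\alpha-1+j\alpha/2}).
\end{equation}
With $c=\eta/\Gamma(1-\eta)$, define $N^*_\theta$ by $zN^*_\theta(z)=cz^{-\eta}-\int_0^\theta m^*_s(z)\,ds$. The Laplace transform of $zN^*_\theta(z)$ is $1-\psi'_\theta$.

\smallskip\noindent\emph{Step 2: the measure $n$.}
Set $n(dz,dw)=cz^{-1-\eta}\ind_{(0,\delta]}(z)\,dz\,\pi_z(dw)$. Here $\pi_z$ is the probability measure which has on $(z^2,\infty)$ the density:
\[
\frac{z^\eta}{c}\sum_{j<J}\frac{\rho\,\mu_j(z)}{\Gamma(1-(j+1)\rho)}\,w^{-1-(j+1)\rho},
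\]
and whose remaining mass is put at $z^2$.

For $w>z^2$ we have $w^{-\rho}\le z^{-\alpha/4}$. So the $j$-th term is $O(z^{j\alpha/4})$ times the term $j=0$, and the integral of the density is $O(z^{\alpha/4})$. We fix $\delta<1$ so small that, for $z\le\delta$, $\mu_0(z)$ and the density are positive and the integral is less than $1$, and so that $\int z\,n(dz,dw)<1$.

Under $\mathbf n$, the pair $(z,T)$ has density $z^{-1}m_\theta(z)$ at $(z,\theta)$, where $m_\theta(z)=0$ for $z>\delta$ and, for $z\le\delta$:
\[
m_\theta(z)=cz^{-\eta}\int\pi_z(dw)\,\rho^{-1}w\,\theta^{1/\rho-1}\exp(-w\theta^{1/\rho}).
\]
If the density above were integrated over all $w>0$, we would get exactly $\sum_{j<J}\theta^j\mu_j(z)$. The contributions of the interval $(0,z^2)$ and of the atom are $O(z^{1+3\alpha/4})$ and $O(z^{2-\eta})$ respectively, and they tend to $0$ with $\theta$. So $m_\theta(z)$ extends to a continuous positive function on $[0,\infty)\times(0,\delta]$, and by \eqref{eq:mstar}:
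\begin{equation}\label{eq:mm}
m_\theta(z)=m^*_\theta(z)+O(z)\qquad\text{on }(0,\delta].
\end{equation}
The masses of the nodes with clock larger than $\theta$ have intensity $N_\theta(z)\,dz$, where $zN_\theta(z)=cz^{-\eta}-\int_0^\theta m_s(z)\,ds$ on $(0,\delta]$, and $N_\theta=0$ beyond $\delta$. By \eqref{eq:mm}, the function $e_\theta=N^*_\theta-N_\theta$ is bounded on $(0,\delta]$. It grows at most exponentially.

\smallskip\noindent\emph{Step 3: the mass of a cluster.}
Let $(S_x)$ be the driftless subordinator with L\'evy density $N_\theta$, and let $\phi_\theta$ be its Laplace exponent. Since $N_\theta(z)\sim cz^{-1-\eta}$ at $0$, Fourier inversion shows that $S_x$ has a density $p_{\theta,x}(\cdot)$, which is jointly continuous in its three variables for $x>0$.

The mass of a cluster with time $\theta$ and initial mass $z$ is distributed as the first $x$ such that $x-S_x=z$. Indeed, both have Laplace transform $q\mapsto\e^{-z\lambda(q)}$, where $\lambda(q)=q+\phi_\theta(\lambda(q))$. Kendall's identity \cite[Corollary VII.3]{Ber} states that this passage time has density $(z/y)\,p_{\theta,y}(y-z)$ at $y$. Integrating against $z^{-1}m_\theta(z)\,dz$, we get:
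\[
y\,\chi(\theta,y)=(m_\theta*p_{\theta,y})(y).
\]
This is continuous and positive on $[0,\infty)\times(0,\delta]$. Moreover $\int x\chi(\theta,x)dx=\int m_\theta(z)dz/(1-\int zN_\theta(z)dz)$, which is bounded.

Comparing derivatives in $\lambda$, we see that $\lambda-\psi_\theta(\lambda)=\phi_\theta(\lambda)-\hat e_\theta(\lambda)+c_\theta$, where $\hat e_\theta$ is the Laplace transform of $e_\theta$ and $c_\theta$ is a bounded constant. Fix $y\le\delta$ and set $k=\sum_{i\ge1}y^ie_\theta^{*i}/i!$, so that $|k|\le Cy$ on $(0,\delta]$. The continuous function:
\[
F=\e^{-yc_\theta}\;m^*_\theta*(p_{\theta,y}+p_{\theta,y}*k)
\]
has Laplace transform $\Gamma(\alpha)\psi_\theta^{-\alpha}\psi'_\theta\,\e^{-y(\lambda-\psi_\theta)}$. As $\lambda-\psi_\theta\sim\lambda^\eta$, this transform is integrable on vertical lines far enough to the right.

We invert it at the point $y$. Since $\psi_\theta(\lambda)\sim\lambda$, the line can be bent into a Hankel contour. The change of variable $q=\psi_\theta(\lambda)$ then gives:
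\[
F(y)=\frac1{2i\pi}\int\Gamma(\alpha)\psi_\theta^{-\alpha}\,\psi'_\theta\,\e^{y\psi_\theta}\,d\lambda=\frac{\Gamma(\alpha)}{2i\pi}\int q^{-\alpha}\e^{yq}\,dq=y^{\alpha-1}.
\]
The bound on $k$ and \eqref{eq:mm} yield $(m_\theta*p_{\theta,y})(y)=\e^{yc_\theta}y^{\alpha-1}+O(y)$. This proves \eqref{eq:chi}.
\end{proof}

We denote by $\mathsf K(\theta,y;\cdot)$ the conditional law of a cluster, with the masses, weights and clocks of its nodes, given its time $\theta$ and its mass $y$.

\subsection{Adding invisible nodes to the coalescent}

Consider the construction of Section \ref{sec:events} with $\sigma_0$ uniform on $(0,\delta]$. The value of $\sigma_0$ does not affect the law of $\Pi$. Define the homeomorphism $\theta(t)=\int_0^t\sigma_s^{-\alpha}ds$, and set $\theta_k=\theta(t_k)$. We write $\sigma(\cdot)$ for the process $\sigma$ in the new time scale. From the state $x$, it makes a jump of size $-y$ at rate:
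\begin{equation}\label{eq:rate}
x\,y^{\alpha-2}\varrho(y/x)\,\ind_{\{y<x\}}\,dy.
\end{equation}

Replace each event $k$ by an independent cluster with law $\mathsf K(\theta_k,y_k;\cdot)$. Attach the initial node of this cluster to a node of the cluster of the parent of $k$, chosen proportionally to its mass. Attach the integers to nodes in the same way. Let $\tau$ be the resulting tree of nodes, with their masses $z_v$ and weights $w_v$, but without the clocks $T_v$ and without the integers. Let $\P$ be the law of $(\tau,T)$.

Given $(\tau,T)$, the integers choose their nodes independently, with probabilities $z_v/\sigma_0$, where $\sigma_0=\sum_vz_v$. The initial node of a cluster is an ancestor of the other nodes of this cluster and has the smallest clock. Hence:
\begin{equation}\label{eq:Pi}
\begin{gathered}
\text{two integers are in the same block of $\Pi(t)$ if and only if}\\
\text{they have a common ancestor $v$ with $T_v\le\theta(t)$.}
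\end{gathered}
\end{equation}
For the same reason, counting $v$ among its own ancestors, we have:
\begin{equation}\label{eq:sigma}
\sigma(\theta)=\sum_vz_v\,\ind_{\{T_u>\theta\text{ for all ancestors $u$ of $v$}\}}.
\end{equation}

Fix $M>0$, and call the clusters with time larger than $M$ the \emph{late part} of the tree. We define a reference law $\P^M$ as follows. Take $x$ uniform on $(0,\delta]$, and sample the late part as above, starting from $\sigma(M)=x$. On each of its nodes, of mass $z$, graft independent branching trees whose initial nodes form a Poisson measure with intensity $z\ind_{\{T\le M\}}\mathbf n$. Under $\P^M$, we define $\sigma(\cdot)$ by \eqref{eq:sigma}.

For $x,y>0$ with $x+y\le\delta$, and for $x\le\delta$ respectively, set:
\begin{align*}
G(\theta,y,x)&=\log\frac{(x+y)\,y^{\alpha-2}\varrho(y/(x+y))}{x\,\chi(\theta,y)},\\
U(\theta,x)&=x\int_0^\infty\big(\chi(\theta,y)-\ind_{\{y<x\}}y^{\alpha-2}\varrho(y/x)\big)\,dy.
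\end{align*}
The function $G$ is continuous. The function $U$ is continuous in $x$, because it equals $x\int_0^\infty(\chi(\theta,y)-\ind_{\{y<x\}}y^{\alpha-2})dy+x^\alpha\int_0^1u^{\alpha-2}(1-\varrho(u))du$. By \eqref{eq:chi}, for bounded $\theta$ and for $x$ bounded away from $0$:
\begin{equation}\label{eq:GU}
|G(\theta,y,x)|\le Cy\qquad\text{and}\qquad|U(\theta,x)|\le C.
\end{equation}
For a bounded time interval $I$, define, with a sum over the jump times of $\sigma(\cdot)$:
\[
H_I=\sum_{\theta\in I}G\big(\theta,\sigma(\theta-)-\sigma(\theta),\sigma(\theta)\big)+\int_IU(\theta,\sigma(\theta))\,d\theta.
\]

\begin{lem}\label{lem:density}
We have $\P=\ind_{\{\sigma(0)\le\delta\}}\exp(H_{(0,M]})\,\P^M$.
\end{lem}

\begin{proof}
Call \emph{skeleton} the data of $x=\sigma(M)$ and of the times $\theta_k\le M$, masses $y_k$ and parents $p(k)$ of the clusters outside the late part. We set $p(k)=0$ if the parent is in the late part, and $y_0=x$.

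Under $\P^M$, decompose the grafted trees into clusters. Given a cluster with time $\theta'$, the children of its nodes which have a clock smaller than $\theta'$ are Poisson, and they start new clusters. So the skeleton is a branching process issued from an individual of type $(M,x)$. An individual of type $(\theta',y')$ has Poisson offspring with intensity $y'\ind_{\{\theta<\theta'\}}\chi(\theta,y)\,d\theta\,dy$. Given the skeleton, the late part, the shapes of the clusters and the attachment nodes have the same law under $\P$ and $\P^M$. It is thus enough to compare the skeletons, which we do by truncation.

Under $\P^M$, remove the clusters with mass at most $\eps$, together with their descendants. A finite skeleton remains. With $\sigma(\theta)=x+\sum_{\theta_k>\theta}y_k$, its density is:
\[
\frac{\ind_{\{x\le\delta\}}}\delta\prod_ky_{p(k)}\chi(\theta_k,y_k)\;\exp\Big(-\int_0^M\sigma(\theta)\int_\eps^\infty\chi(\theta,y)\,dy\,d\theta\Big).
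\]

Under $\P$, ignore each Poisson atom $(t,u)$ for which $u$ times the current dust mass is at most $\eps$. Define the time change and the parents from the resulting dust process. The change of variable from $\sigma(0)$ to $x$ has Jacobian $1$. So, by \eqref{eq:rate}, the density of this skeleton is:
\begin{multline*}
\frac{\ind_{\{\sigma(0)\le\delta\}}}\delta\prod_k\sigma(\theta_k-)\,y_k^{\alpha-2}\varrho\Big(\frac{y_k}{\sigma(\theta_k-)}\Big)\frac{y_{p(k)}}{\sigma(\theta_k)}\\
\times\exp\Big(-\int_0^M\sigma(\theta)\int\ind_{\{\eps<y<\sigma(\theta)\}}\,y^{\alpha-2}\varrho\Big(\frac y{\sigma(\theta)}\Big)dy\,d\theta\Big).
\end{multline*}
The ratio of the two densities is $\ind_{\{\sigma(0)\le\delta\}}\e^{H^\eps}$. Here $H^\eps$ is the functional $H_{(0,M]}$ of the truncated path, with the integral in $U$ restricted to $y>\eps$. This restriction changes $U$ by $O(\eps^\alpha)$ when $x$ is bounded away from $0$. For a bounded function $F$ of the truncated skeleton, we therefore have:
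\begin{equation}\label{eq:trunc}
\E\big[F\,(1\wedge\e^{-H^\eps})\big]=\E^M\big[F\,\ind_{\{\sigma(0)\le\delta\}}(1\wedge\e^{H^\eps})\big].
\end{equation}

Take $F$ continuous and depending only on $x$ and on the times, masses and parents of finitely many heaviest clusters, and let $\eps\to0$. Under $\P^M$, the truncated skeleton increases to the full one, and so does its total mass.

Under $\P$, the truncated dust is larger than $\sigma_t$, so every atom is eventually kept. The truncated jumps are bounded by the $u_k$, which are summable on bounded time intervals. Thus the dust and the time change converge locally uniformly. As $M$ is a.s.\ not a jump time, the times and masses in the skeleton converge, and the conditional law of each parent converges in total variation.

In both cases \eqref{eq:GU} and dominated convergence give $H^\eps\to H_{(0,M]}$ a.s.\ on $\{\sigma(0)\le\delta\}$. So \eqref{eq:trunc} holds for the full skeletons, which proves the lemma.
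\end{proof}

\subsection{End of the proof of Theorem \ref{thm:general}}

By Lemma \ref{lem:density}, the masses of the nodes are a.s.\ distinct. We label the nodes by $\N^*$ in decreasing order of mass. Let $v_0=1,v_1,v_2,\ldots$ be the successive ancestors of the node $1$. Any two integers eventually merge, and every node carries integers. So each node has only finitely many ancestors outside $\{v_k,k\ge0\}$. The ancestral line $(v_k)$ contains finitely many nodes of each cluster it crosses, and the times of these clusters tend to infinity. Hence $T_{v_k}\to\infty$.

Set $t_v=T_v^{1/\rho}$. For fixed $\tau$, define $H_j=H_{(j^\rho,(j+1)^\rho]}$ as a function of $t\in\Omega$ through \eqref{eq:sigma}. We check that, for almost every $\tau$, Theorem \ref{thm:mixture} applies to the conditional law of $t$ given $\tau$.

\smallskip\noindent\emph{Condition (H1).} By \eqref{eq:sigma}, the path $(\sigma(\theta),\theta\ge j^\rho)$ depends only on the $t_v\vee j$.

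\smallskip\noindent\emph{Condition (H3).} Let $M\in\N^*$ and work under $\P^{M^\rho}$. Condition on the late part with its clocks, and on the shapes, masses and weights of the grafted trees. The variables $t_v$ of the grafted nodes are then independent with laws $p_v$, except that those of the initial nodes are conditioned to be at most $M$. A node with $t_v\le M$ is necessarily grafted. So, given $\tau$, $(t_u,u\ne v)$ and $\{t_v\le M\}$, the law of $t_v$ is $p_v$ conditioned on $(0,M]$.

By Lemma \ref{lem:density}, $\exp(-\sum_{j<M}H_j)\,\P$ is the restriction of $\P^{M^\rho}$ to $\{\sigma(0)\le\delta\}$. This event depends only on $\tau$, so (H3) follows. In particular, the $t_v$ are a.s.\ distinct and are not integers.

\smallskip\noindent\emph{Condition (H2).} Fix $r$ and $j$, and choose $k$ such that $r_i>j+1$ for all $i\ge k$. On $\Omega_r$ we have $\sigma((j+1)^\rho)\ge z_{v_k}$. The jumps of $\sigma(\cdot)$ add up to at most $\delta$, so $H_j$ is bounded on $\Omega_r$ by \eqref{eq:GU}.

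Let now $t^n\to t$ in $\Omega_r$, where the coordinates of $t$ are distinct and are not integers. Fix a node $v$. As $r_i\to\infty$, only finitely many ancestors of $v$ can have the smallest clock for $t$ or for some $t^n$. So, for large $n$, the ancestor with the smallest clock is the same for $t^n$ and $t$.

Apply this to a finite set of nodes which carries all the mass except $\eps$. For large $n$, the paths $\sigma(\cdot)$ associated with $t^n$ and $t$ have finitely many matching jumps. The times of these jumps converge, and their sizes, as well as the values of the paths after them, differ by at most $\eps$. The other jumps have total size at most $\eps$. The continuity of $G$, that of $U$ in $x$, and \eqref{eq:GU} give $H_j(t^n)\to H_j(t)$. This proves (H2).

\smallskip
By Theorem \ref{thm:mixture}, for almost every $\tau$, the conditional law of $t$ is a mixture of elementary laws. The relation between $\tau$ and an admissible mixing measure is Borel. So the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} provides a mixing measure which is a universally measurable function of $\tau$. On an extension of the probability space, we obtain a random pair $(\Psi,W)$ with the following property. Given $\tau$, $\Psi$, $W$ and the nodes chosen by the integers, the variables $\Psi(t_v)$ are independent and exponential with parameters $W_v$.

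Since $t_{v_k}\to\infty$, the Borel--Cantelli lemma gives $\sum_kW_{v_k}<\infty$ a.s. Let $B_v$ be the set of integers which descend from $v$, and give it the weight $W_v$. This is a weighted family as in Section \ref{sec:family}, with clocks $\Psi(t_v)$. Let $\ct$ be the associated real tree. By \eqref{eq:Pi}, we have for all $t\ge0$:
\[
\Pi(t)=\Pi^\ct(A_t)\qquad\text{with}\qquad A_t=\Psi\big(\theta(t)^{1/\rho}\big).
\]
As $A$ is an increasing homeomorphism of $[0,\infty)$, the $\Lambda$-coalescent is prunable. \qed

\end{document}
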